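\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbN}{\mathbb N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bb}{\mathbf b}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\tl}{\mathrel{\triangleleft}}
\newcommand{\val}[1]{[\![#1]\!]}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

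\title{Two more dichotomies for the number of ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, consistently, ultrapowers over $\bbN$ detect both SOP$_2$ and
simplicity. After $\aleph_2$ Cohen reals are added to $L$, there is a family of
$2^{2^{\aleph_0}}$ selective ultrafilters such that the associated ultrapowers of a
countable structure are saturated, hence all isomorphic, if its theory is
NSOP$_2$, and pairwise nonisomorphic otherwise. A second family does the same
for simple theories. In this model SOP$_2$ characterizes the countable structures
that are maximal in an analogue of Keisler's order for ultrafilters on $\bbN$.
No large cardinals are used.
\end{abstract}

\maketitle

\section{Introduction}

Unless another index set is named, an ultrafilter is a nonprincipal ultrafilter
on $\bbN$. Signatures are countable, and a countable structure may be finite.

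How much of the classification of theories is visible in ultrapowers over
$\bbN$? Under the Continuum Hypothesis none of it is, since every ultraproduct of
countable structures is then saturated. When CH fails, Farah and Shelah
\cite{FS} proved that stability is visible: a countable structure has one
ultrapower up to isomorphism if its theory is stable, and $2^{\fc}$ of them
otherwise. This count does not separate any two unstable theories. At the end of
\cite{FS} they discuss whether two ultrafilters that are told apart by one
unstable structure are told apart by all of them, and they point out that this
consistently fails for a certain pair of graphs.

For regular ultrafilters on uncountable sets, the comparison of theories by
saturation of their ultrapowers is Keisler's order \cite{Ke}. Malliaris and Shelah
proved that theories with SOP$_2$ are maximal in it \cite{MS1}, and the converse
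is a central problem of the subject. Under instances of GCH, D\v zamonja and Shelah
\cite{DS} and Shelah and Usvyatsov \cite{SU} obtained the converse for the
interpretability order, where ultrapowers are replaced by arbitrary models of an
expanded theory. Using a supercompact cardinal, Malliaris and Shelah found a
regular ultrafilter that saturates exactly the simple theories \cite{MS2}.

Over $\bbN$, attention has mostly gone to ultrafilters that saturate all countable
structures at once. These can exist when CH fails \cite{ER}. Fremlin and Nyikos
\cite{FN} determined when they exist, and showed that consistently even a selective
$P_{\fc}$-point need not be one of them. We construct ultrafilters whose power to
saturate stops exactly at SOP$_2$, and others for which it stops exactly at the
tree property.

Let $E=\{\zeta<\omega_2:\operatorname{cf}(\zeta)=\omega_1\}$. By the
\emph{Cohen model} we mean the extension by $\aleph_2$ Cohen reals of a ground
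model that satisfies GCH, $\diamondsuit$ and $\diamondsuit(E)$, for example $L$.

\begin{theorem}\label{T1}
In the Cohen model there is a family $\fF$ of $2^{\fc}$ selective ultrafilters such
that the following hold for every $\cU\in\fF$ and all countable structures $A_n$,
$n\in\bbN$, of the same signature.
\begin{enumerate}
\item If the theory of $\prod_{\cU}A_n$ is NSOP$_2$, then $\prod_{\cU}A_n$ is
saturated.
\item Otherwise $\prod_{\cU}A_n$ is not saturated, and it is not isomorphic to any
ultraproduct of countable structures associated with another member of $\fF$.
\end{enumerate}
\end{theorem}

The classes NSOP$_1$, NSOP$_2$ and NSOP$_3$ coincide, by theorems of Mutchnik
\cite{Mu} and Chernikov \cite{Ch}. Only the first equality will be used.

\begin{theorem}\label{T2}
Theorem~\ref{T1} remains true, for a different family $\fF$, when `NSOP$_2$' is
replaced by `simple.'
\end{theorem}

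In both theorems the members of $\fF$ can be chosen to extend a given ultrafilter
of the ground model. The question from \cite{FS} now has a strong negative answer
for every pair of structures lying on opposite sides of either line.

\begin{corollary}\label{C3}
In the Cohen model, let $A$ and $B$ be countable structures. Assume that the theory
of $A$ is NSOP$_2$ and that of $B$ is not, or that the theory of $A$ is simple and
that of $B$ is not. Then there are $2^{\fc}$ ultrafilters that give isomorphic
ultrapowers of $A$ and pairwise nonisomorphic ultrapowers of $B$.
\end{corollary}

\begin{proof}
The ultrapowers of $A$ are elementarily equivalent and have the same cardinality,
so the saturated ones are isomorphic. Apply Theorem~\ref{T1} or Theorem~\ref{T2}.
\end{proof}

We also obtain a description of the maximal class for ultrafilters on $\bbN$.

\begin{corollary}\label{C4}
In the Cohen model the following are equivalent for a countable structure $A$.
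\begin{enumerate}
\item The theory of $A$ has SOP$_2$.
\item Whenever $\prod_{\cU}A$ is saturated, so is every ultraproduct of finite
structures associated with $\cU$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $\fc=\aleph_2$, Proposition~\ref{P.max} shows that (1) implies (2). If (1)
fails, take $\cU$ from Theorem~\ref{T1}. Then $\prod_{\cU}A$ is saturated and the
infinite linear order $\prod_{\cU}(\{0,\dots,n\},<)$ is not.
\end{proof}

These are consistency results, and they do not decide the problem about Keisler's
order itself (see \S\ref{S.remarks}). Some hypothesis beyond the failure of CH is
needed in Theorems~\ref{T1} and~\ref{T2}: if $\fc^{<\fc}>\fc$, then no unstable
theory has a saturated model of cardinality $\fc$ (\cite[VIII.4.7]{Sh:c}).

\subsection*{Organization of the paper}
The two theorems are proved together. In \S\ref{S.thin} we introduce thin
sequences, which witness that a type is omitted. In \S\ref{S.types} we show, under
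CH, that a type of an NSOP$_2$ or a simple theory can be realized while $\aleph_1$
given sequences stay thin. The plan of realizing one type at a time without filling
a cut comes from \cite{DS}; here it is carried out with Kim-independence. In
\S\ref{S.ultra} the resulting extensions are turned into ultrafilters on $\bbN$.
The difficulty is that every new real adds elements to the ultrapower, and we
control these elements by the weak Freese--Nation property \cite{FKS}. Building
an ultrafilter along a sequence of Cohen extensions is an old device (see
\cite{Ca} and \cite[\S3]{Sh:vive}). The proofs are completed in \S\ref{S.proof},
and \S\ref{S.appl} contains applications.

\subsection*{Notation and terminology}
The set of hereditarily finite sets is $\HF$. We assume that all signatures are
parts of one countable signature coded in $\HF$, and that the universe of a countable
structure is a subset of $\bbN$. A \emph{club} without further qualification is a
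closed unbounded subset of $\omega_1$. The class of a function $f$ in an
ultraproduct is $[f]$.

Let $\bbT_k$ be the set of nonempty sequences of length at most $k$ with entries
in $\{0,\dots,k-1\}$, ordered by extension, and let $\bbT=\bigcup_k\bbT_k$. Consider a
formula $\phi(\bar z,\bar y)$ and tuples $\bar a_s$, $s\in\bbT$, in a model of $T$ such that
the formulas $\phi(\bar z,\bar a_s)$ along each branch are consistent. The theory $T$ has
\emph{SOP$_2$} if these can be chosen so that the formulas at any two incomparable
nodes are inconsistent. (The usual definition uses the binary tree and is
equivalent.) It has the \emph{tree property} if they can be chosen so that, for some
$m$, the formulas at any $m+1$ siblings are inconsistent. It is \emph{simple} if it
does not have the tree property.

\section{Thin sequences}\label{S.thin}

\subsection{The two cases}
We fix a class $\cK$ of complete theories and a relation $\tl$ between $\bbT$ and
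$\HF$ in one of two ways.

\smallskip\noindent
\emph{Case 1.} $\cK$ consists of the NSOP$_2$ theories, and $s\tl t$ means that
$t\in\bbT$ and $s\subseteq t$.

\noindent
\emph{Case 2.} $\cK$ consists of the simple theories, and $s^\frown v\tl t$ means that $t$
is a function and $t(s)=v$. Here $s$ may be empty.

\smallskip\noindent
In both cases,
\begin{equation}\label{E.one}
\text{for all $s$ and $t$ there is at most one $v$ such that }s^\frown v\tl t.
\end{equation}

A \emph{$(\phi,m)$-tree of size $k$} in a structure $A$ is a family of tuples
$\bar a_s$, $s\in\bbT_k$, with the following properties.
\begin{enumerate}
\item[(T1)] For every $s\in\bbT_k$ some $\bar z$ in $A$ satisfies
$\phi(\bar z,\bar a_r)$ for all nonempty $r\subseteq s$.
\item[(T2)] For every $\bar z$ in $A$ there are $t_1,\dots,t_m\in\HF$ such that
$A\models\phi(\bar z,\bar a_s)$ implies $s\tl t_j$ for some $j$.
\end{enumerate}

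\begin{lemma}\label{L.tree}
If the theory of $\prod_{\cU}A_n$ is not in $\cK$, then there are $\phi$, $m$ and
$h\in\bbN^{\bbN}$ such that $[h]$ is nonstandard and every $A_n$ contains a
$(\phi,m)$-tree of size $h(n)$.
\end{lemma}

\begin{proof}
Let $\phi$ witness SOP$_2$ or the tree property. For each $k$, the existence of the
part of the witnessing family indexed by $\bbT_k$ is expressed by a sentence, which
holds in $\cU$-many $A_n$. Let $h(n)$ be the largest $k\leq n$ for which it holds in
$A_n$. In Case 1 the nodes whose formulas are satisfied by a given $\bar z$ form a chain,
so (T2) holds with $m=1$. In Case 2 they include at most $m$ successors of each
sequence, and these can be listed by $m$ finite functions.
\end{proof}

\subsection{Thinness}
Besides $\bbN$ we use the index set $\bbN\times\HF$. A function on $\bbN$ is
identified with its composition with the projection $\bbN\times\HF\to\bbN$. If $I$
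is either index set, $\val{f\tl g}$ denotes $\{i\in I:f(i)\tl g(i)\}$, and
similarly for other relations.

\begin{definition}
Let $\cW$ be an ultrafilter on $I$, let $S\subseteq\omega_1$ be stationary, and let
$b_\alpha\colon\bbN\to\bbT$ for $\alpha\in S$. The sequence
$\bb=\langle b_\alpha:\alpha\in S\rangle$ is \emph{$\cW$-thin} if
\begin{enumerate}
\item there is $h\in\bbN^{\bbN}$, called a \emph{bound} for $\bb$, such that
$\val{b_\alpha\in\bbT_h}\in\cW$ for all $\alpha\in S$, and
\item for every $f\colon I\to\HF$ the set
$\{\alpha\in S:\val{b_\alpha\tl f}\in\cW\}$ is nonstationary.
\end{enumerate}
A \emph{$\cW$-thin system} is a set of at most $\aleph_1$ such sequences whose index
sets have pairwise countable intersections.
\end{definition}

\subsection{Extensions that preserve thinness}\label{S.setup}
From here to the end of \S\ref{S.types} we assume CH. Fix an ultrafilter $\cU$
and a $\cU$-thin system $\cB$. List its members without repetition as
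$\bb^\xi=\langle b^\xi_\alpha:\alpha\in S^\xi\rangle$, where $\xi$ ranges over an
ordinal $\leq\omega_1$.

Let $M$ be the $\cU$-ultrapower of $(H(\aleph_1),\in)$. It is countably saturated
and has cardinality $\aleph_1$. Let $\fC\succ M$ be a monster model, and write $M$ as
the union of a continuous chain of countable elementary submodels $M_\delta$,
$\delta<\omega_1$. Call a club $C$ \emph{suitable} if every $\delta\in C$ satisfies
the following.
\begin{enumerate}
\item[(S1)] There is at most one $\xi<\delta$ such that $\delta\in S^\xi$.
\item[(S2)] For $\xi<\delta$, the model $M_\delta$ contains the class of a bound
for $\bb^\xi$ and all $[b^\xi_\alpha]$ with $\alpha\in S^\xi\cap\delta$.
\item[(S3)] If $\xi<\delta$ and $\delta\in S^\xi$, then no $t\in M_\delta$
satisfies $[b^\xi_\delta]\tl t$.
\end{enumerate}
Diagonal intersections show that suitable clubs exist; (S3) is where thinness is
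used. Every club included in a suitable one is suitable.

If $\delta\in C$ and $\delta\in S^\xi$ for some $\xi<\delta$, we call $\delta$
\emph{active}, write $d_\delta=[b^\xi_\delta]$, and let
\[
\Sigma_\delta(x)=\{\lnot(d_\delta\tl e(x)):
e\in M_\delta,\ M\models e\colon\HF\to\HF\}.
\]
For other $\delta\in C$ let $\Sigma_\delta=\emptyset$. By (S2), the parameters of
$\Sigma_\gamma$ belong to $M_\delta$ whenever $\gamma<\delta$ are in $C$.

Every $x\in\HF^{\fC}$ determines an ultrafilter on $\bbN\times\HF$ that projects
to $\cU$, namely
\[
\cW_x=\{Z\subseteq\bbN\times\HF:\fC\models x\in[n\mapsto Z_n]\},
\]
where $Z_n$ is the $n$-th section of $Z$.

\begin{lemma}\label{L.sigma}
If $C$ is suitable and $x\in\HF^{\fC}$ satisfies $\Sigma_\delta$ for all
$\delta\in C$, then $\cB$ is $\cW_x$-thin.
\end{lemma}

\begin{proof}
Given $f\colon\bbN\times\HF\to\HF$, let $e=[n\mapsto f(n,\cdot)]$. By \L o\'s's
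theorem, $\val{b^\xi_\delta\tl f}\in\cW_x$ if and only if
$[b^\xi_\delta]\tl e(x)$. The latter fails whenever $\delta\in C\cap S^\xi$,
$\delta>\xi$ and $e\in M_\delta$.
\end{proof}

Recall that a \emph{coheir sequence} over a model is a Morley sequence of a global
type finitely satisfiable in that model.

\begin{lemma}\label{L.divide}
Let $\delta$ be active and let $c$ be a small, possibly infinite, tuple in $\fC$.
There is an $M_\delta$-indiscernible sequence $(c^i,d^i)$, $i\in\bbN$, starting
with $(c,d_\delta)$, such that no $t\in\fC$ satisfies $d^i\tl t$ for two different
$i$. In Case 1 it can be chosen to be a coheir sequence over $M_\delta$.
\end{lemma}

\begin{proof}
Write $d=d_\delta$ and fix $h\in M_\delta$ with $d\in\bbT_h$.

\emph{Case 1.} Given $\theta(y,z)\in\tp(c,d/M_\delta)$, consider the set
$\Theta=\{z\in\bbT_h:\exists y\,\theta(y,z)\}$. It contains $d$. If it were a chain,
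its largest element would belong to $M_\delta$ and extend $d$, contrary to (S3).
So $\Theta\cap M_\delta$ has two incomparable elements. Neither extends $d$, and they
are not both initial segments of $d$, so one of them is incomparable with $d$.
Therefore $\tp(c,d/M_\delta)$ together with the formula `$z$ is incomparable with
$d$' is finitely satisfiable in $M_\delta$. Extend it to a global type finitely
satisfiable in $M_\delta$, and take a Morley sequence of this type starting with
$(c,d)$. By invariance the $d^i$ are pairwise incomparable.

\emph{Case 2.} Write $d=s^\frown v$. Suppose $v$ is algebraic over
$M_\delta\cup\{s\}$. Since $\bbN^{\fC}$ is linearly ordered, $v$ is the unique
solution of some $\theta(s,\cdot)$, where $\theta$ has parameters in $M_\delta$.
Define $t$ on $\bbT_h\cup\{\emptyset\}$ by letting $t(r)$ be the least natural number
satisfying $\theta(r,\cdot)$, or $0$ if there is none. Then $t\in M_\delta$ and
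$d\tl t$, contrary to (S3). Hence there is a sequence $(c^i,d^i)$, indiscernible
over $M_\delta\cup\{s\}$ and starting with $(c,d)$, in which $d^i=s^\frown v^i$ with
distinct $v^i$. Now use \eqref{E.one}.
\end{proof}

\section{Realizing and omitting types}\label{S.types}

We keep the assumptions of \S\ref{S.setup}, including CH, and fix an ultraproduct
$B=\prod_{\cU}A_n$ of countable structures. If an ultrafilter $\cW$ on
$\bbN\times\HF$ projects to $\cU$, then $B$ is an elementary submodel of
$\prod_{\cW}A_n$.

\subsection{Kim-independence}
A formula \emph{Kim-divides} over a model $K$ if its instances along some Morley
sequence of a global $K$-invariant type are inconsistent. A type \emph{Kim-forks}
over $K$ if it implies a finite disjunction of such formulas \cite{KR1}. Only
monotonicity and the following properties will be needed.

\begin{fact}\label{F.kim}
Let $T\in\cK$ and let $K\prec L$ be models of $T$.
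\begin{enumerate}
\item If $L$ is uncountable and $p\in S_1(L)$, then the countable elementary
submodels of $L$ over which $p$ does not Kim-fork form a closed unbounded subset of
$[L]^{\aleph_0}$.
\item Let $r$ be a complete type over a set that includes $L$. If $r$ does not
Kim-fork over $L$ and $r\restriction L$ does not Kim-fork over $K$, then $r$ does
not Kim-fork over $K$.
\item Suppose $\tp(a/Kc^0)$ does not Kim-fork over $K$ and $c^i$, $i\in\bbN$, is a
coheir sequence over $K$. Then there is $a'$ such that $a'c^i\equiv_K ac^0$ for all
$i$ and $\tp(a'/Kc^0c^1\dots)$ does not Kim-fork over $K$. If $T$ is simple, this
holds for every $K$-indiscernible sequence.
\end{enumerate}
\end{fact}

By \cite{Mu} every theory in $\cK$ is NSOP$_1$. For such theories (1) is
\cite[Theorem~1.1]{KRS}, (2) is the main theorem of \cite{KR2}, and (3) is the chain
condition (\cite{KR1}, \cite[\S2]{KR2}). In a simple theory Kim-forking over a model
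is the same as forking, and the last sentence of (3) is the chain condition for
forking (see \cite{Wa}). By compactness the tuples $c^i$ may be infinite.

\subsection{Theories in $\cK$}

\begin{prop}\label{P.realize}
Assume the theory of $B$ belongs to $\cK$ and $p\in S_1(B)$. Then there is an
ultrafilter $\cW$ on $\bbN\times\HF$ projecting to $\cU$ such that $\cB$ is
$\cW$-thin and $\prod_{\cW}A_n$ realizes $p$.
\end{prop}

\begin{proof}
We may assume that $B$ is infinite and that $[n\mapsto A_n]\in M_0$. Interpreting this
structure in $M_\delta$, in $M$ and in $\fC$ gives models
$B_\delta\prec B\prec B^{\fC}$, the last of which serves as a monster model for
the theory of $B$. Kim-forking always refers to this theory. By
Fact~\ref{F.kim}(1) there is a suitable club $C$ such that $p$ does not Kim-fork
over $B_\delta$ for any $\delta\in C$.

For $\delta\in C$, call $r$ a \emph{$\delta$-type} if it is a complete $1$-type
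over a small set $Y$ with $B_\delta\subseteq Y\subseteq B^{\fC}$, it extends
$p\restriction B_\delta$, and it does not Kim-fork over $B_\delta$. We regard it also
as a partial type in $\fC$. By Fact~\ref{F.kim}(2), a $\delta$-type is a
$\gamma$-type for every $\gamma\in C\cap\delta$.

\begin{claim}
Every $\delta$-type is consistent with
$\bigcup\{\Sigma_\gamma:\gamma\in C,\ \gamma\leq\delta\}$.
\end{claim}

\begin{proof}
We use induction on $\delta\in C$. Let
$\Sigma_{<\delta}=\bigcup_{\gamma\in C\cap\delta}\Sigma_\gamma$. By the preceding
remark, the inductive hypothesis and compactness,
\begin{equation}\label{E.below}
\text{every $\delta$-type is consistent with }\Sigma_{<\delta}.
\end{equation}
We may therefore assume $\delta$ is active. Let $r(x,c)$ be a $\delta$-type, where $c$
enumerates its domain, and let $e_1,\dots,e_k\in M_\delta$ be functions from $\HF$ to
$\HF$. Take $(c^i,d^i)$ from Lemma~\ref{L.divide}. In $B^{\fC}$ the sequence
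$(c^i)$ is indiscernible over $B_\delta$, and in Case 1 it is a coheir sequence over
$B_\delta$. By Fact~\ref{F.kim}(3), the set $\bigcup_i r(x,c^i)$ extends to a
$\delta$-type. By \eqref{E.below}, it has a realization $a$ that satisfies
$\Sigma_{<\delta}$.

For each $j\leq k$ at most one $i$ satisfies $d^i\tl e_j(a)$. Choose $i$ for which this
fails for all $j$, and an automorphism of $\fC$ over $M_\delta$ that sends
$(c^i,d^i)$ to $(c,d_\delta)$. It fixes the parameters of $\Sigma_{<\delta}$. Hence
the image of $a$ satisfies $r(x,c)$, $\Sigma_{<\delta}$, and
$\lnot(d_\delta\tl e_j(x))$ for all $j\leq k$. The claim follows by compactness.
\end{proof}

Since $p$ is a $\delta$-type for every $\delta\in C$, some $x\in B^{\fC}$ realizes $p$
and all the $\Sigma_\delta$. Let $\cW=\cW_x$. The second coordinate function
realizes $p$ in $\prod_{\cW}A_n$, and $\cB$ is $\cW$-thin by Lemma~\ref{L.sigma}.
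\end{proof}

\subsection{Theories outside $\cK$}
For the remaining theories we find a type that we are free either to realize or
to omit permanently.

\begin{prop}\label{P.split}
Assume the theory of $B$ does not belong to $\cK$. Let $S$ be a stationary set that
has countable intersection with every $S^\xi$. Then there are a partial type
$q(\bar z)$ over $B$ and a sequence $\bb$ indexed by $S$ with the following
properties.
\begin{enumerate}
\item $\cB\cup\{\bb\}$ is a $\cU$-thin system.
\item If, in a ccc forcing extension, $\cU'\supseteq\cU$ is an ultrafilter and $\bb$
is $\cU'$-thin, then $\prod_{\cU'}A_n$ omits $q$.
\item There is an ultrafilter $\cW$ on $\bbN\times\HF$ projecting to $\cU$ such
that $\cB$ is $\cW$-thin and $\prod_{\cW}A_n$ realizes $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\phi$, $m$, $h$ and trees in the structures $A_n$ as in Lemma~\ref{L.tree}. We
write $h$ also for $[h]$. The ultraproduct of these trees is a family
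$\langle\bar a_s:s\in\bbT_h\rangle$ that belongs to $M$.

For a finite $X\subseteq\bbT$ let $X[s]=\{t\in X:s\subseteq t\}$. Given $r\geq1$, say
that $X$ is $(r,0)$-large if it is nonempty, and that it is $(r,k+1)$-large if for
some sequence $s$ there are $r$ different $v$ such that $X[s^\frown v]$ is
$(r,k)$-large. This property persists when $X$ is increased or $r$ and $k$ are
decreased. An $(r,k)$-large set has an $(r,k)$-large subset with at most $r^k$
elements. Call a subset $X\in M$ of $\bbT_h$ \emph{large} if it is $(r,r)$-large in
$M$ for all standard $r\geq1$. Since $h$ is nonstandard, $\bbT_h$ is large.

Fix a suitable club $C$. By recursion on $\delta<\omega_1$ we choose a decreasing
sequence of large sets $X_\delta$, and nodes $s_\delta\in\bbT_h$ in $M$, so that
\begin{enumerate}
\item[(a)] every member of $X_\delta$ extends $s_\delta$, and no $t\in M_\delta$
satisfies $s_\delta\tl t$;
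\item[(b)] if $\delta\in C$ and $M_\delta$ contains $h$ and all $X_\gamma$ for
$\gamma<\delta$, then every member of $X_\delta$ satisfies $\Sigma_\delta$.
\end{enumerate}
At stage $\delta$ we first find a large $Y$ that is included in all earlier
$X_\gamma$ and, if the hypothesis of (b) holds, consists of solutions of
$\Sigma_\delta$. These are countably many conditions on $Y$, so by countable
saturation it suffices to meet finitely many. For that purpose take an
$(r,r)$-large subset of some $X_\gamma$ (or of $\bbT_h$, if $\delta=0$) with at most
$r^r$ elements, for a standard $r$. Under the hypothesis of (b) this subset can be
chosen in $M_\delta$. Its elements then belong to $M_\delta$, and they satisfy
$\Sigma_\delta$ by (S3).

By overspill $Y$ is $(r,r+1)$-large for a nonstandard $r$. Hence there is $s$ such
that the set of those $v$ for which $Y[s^\frown v]$ is $(r,r)$-large is infinite.
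This set is definable in $M$, so it is uncountable. By \eqref{E.one} it contains a
$v$ such that $s^\frown v\tl t$ fails for all $t\in M_\delta$. Let
$s_\delta=s^\frown v$ and $X_\delta=Y[s_\delta]$. This completes the recursion.

For $\alpha\in S$ let $b_\alpha\colon\bbN\to\bbT$ represent $s_\alpha$, and let
\[
q(\bar z)=\{\phi(\bar z,\bar a_{s_\alpha}):\alpha\in S\}.
\]
Then (1) follows from (a). If $q$ is realized in $\prod_{\cU'}A_n$, applying (T2) in
each coordinate gives functions $f_1,\dots,f_m$ such that for every $\alpha\in S$
some $\val{b_\alpha\tl f_j}$ belongs to $\cU'$. One $j$ works for stationarily many
$\alpha$, and this proves (2).

Finally, the ordinals that satisfy the hypothesis of (b) include a suitable club.
Choose $x\in\fC$ in all the sets $X_\delta$ and let $\cW=\cW_x$. By
Lemma~\ref{L.sigma}, $\cB$ is $\cW$-thin. For $s\in\bbT_{h(n)}$ let $\bar z(n,s)$ be
a tuple in $A_n$ given by (T1). Since $x$ extends every $s_\alpha$, the class of this
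function realizes $q$ in $\prod_{\cW}A_n$.
\end{proof}

\section{Construction of ultrafilters}\label{S.ultra}

\subsection{The Cohen model}
Let $V$ satisfy GCH, $\diamondsuit$ and $\diamondsuit(E)$, and let $G$ be generic for
the forcing with finite partial functions from $\omega_2\times\bbN$ to $2$. We now
work in $V[G]$. For $\gamma<\omega_2$ let $V_\gamma$ denote the extension of $V$ by
the first $\gamma$ Cohen reals. The following are standard consequences of the
countable chain condition and the counting of names (see \cite{Ku}).
\begin{enumerate}
\item[(C1)] Every $V_\gamma$ satisfies CH. In $V[G]$ we have
$\fc=2^{\aleph_1}=\aleph_2$ and $2^{\fc}=\aleph_3$. A subset of $\omega_1$ in
$V_\gamma$ is stationary there if and only if it is stationary in $V[G]$.
\item[(C2)] Every member of $H(\aleph_2)$ belongs to some $V_\gamma$. If
$\zeta\in E$, then every subset of $\HF$ in $V_\zeta$ belongs to $V_\gamma$ for some
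$\gamma<\zeta$.
\item[(C3)] If $y_\xi\in H(\aleph_2)$ for $\xi<\omega_2$, then
$\langle y_\xi:\xi<\zeta\rangle\in V_\zeta$ for all $\zeta$ in a closed unbounded
subset of $\omega_2$.
\item[(C4)] $\diamondsuit(E)$ holds in $V[G]$.
\end{enumerate}
For (C3), code each $y_\xi$ by a subset of $\omega_1$ and take $\zeta$ closed under
the supports of the names of these codes. For (C4), use $\diamondsuit(E)$ in $V$ to
guess initial segments of names.

For a nonempty bounded $\Gamma\subseteq\omega_2$ let
$V_\Gamma=\bigcup_{\gamma\in\Gamma}V_\gamma$. The next lemma is the well-known fact
behind the weak Freese--Nation property of $\mathcal P(\bbN)$ in the Cohen model
\cite{FKS}.

\begin{lemma}\label{L.FN}
For every $Z\subseteq\HF$ there are supersets $R_l\in V_\Gamma$ of $Z$, for
$l\in\bbN$, such that every $Q\in V_\Gamma$ with $Z\subseteq Q\subseteq\HF$ includes
some $R_l$.
\end{lemma}

\begin{proof}
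First let $\Gamma=\{\gamma\}$. Then $Z$ has a name $\dot Z\in V_\gamma$ for a
countable forcing, with generic filter $H$. For $\rho\in H$ let $R_\rho$ be the set of
all $z\in\HF$ such that $\rho$ does not force $z\notin\dot Z$. Then
$Z\subseteq R_\rho$, and $R_\rho\subseteq Q$ whenever $\rho$ forces
$\dot Z\subseteq Q$. If $\Gamma$ has a countable cofinal subset, take the union of the
corresponding families. Otherwise $\sup\Gamma\in E$, and (C2) reduces the assertion to
the first case.
\end{proof}

\subsection{Extending an ultrafilter to new reals}
Let $I$ be $\bbN$ or $\bbN\times\HF$. If $\cW$ is an ultrafilter of the Boolean
algebra $\mathcal P(I)\cap V_\Gamma$, then $\cW$-thinness of a sequence from
$V_\Gamma$ is defined as before, with $f$ ranging over $V_\Gamma$. A subset of $I$ is
\emph{positive} if it meets every member of $\cW$.

\begin{prop}\label{P.extend}
Let $\cW$ be an ultrafilter of $\mathcal P(I)\cap V_\Gamma$, let
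$\cB\subseteq V_\Gamma$ be a $\cW$-thin system, and let $X\subseteq I$ be positive.
Assume $\sup\Gamma\leq\beta<\omega_2$ and $\cW$, $\cB$ and $X$ belong to $V_\beta$.
Then in $V_\beta$ there is an ultrafilter $\cW'\supseteq\cW\cup\{X\}$ on $I$ such that
$\cB$ is $\cW'$-thin.
\end{prop}

\begin{proof}
We begin by showing that new functions can be handled finitely many at a time.

\begin{claim}\label{C.positive}
Let $Y$ be positive, let $g_1,\dots,g_k\colon I\to\HF$, and let
$\langle b_\alpha:\alpha\in S\rangle\in\cB$. Then
$Y\setminus\bigcup_{j\leq k}\val{b_\alpha\tl g_j}$ is positive for all $\alpha\in S$
outside a nonstationary set.
\end{claim}

\begin{proof}
Apply Lemma~\ref{L.FN} to $Z=\{(i,g_1(i),\dots,g_k(i)):i\in Y\}$. We may assume
$R_l\subseteq I\times\HF^k$. The projection $P_l$ of $R_l$ to $I$ belongs to
$V_\Gamma$ and includes $Y$, so $P_l\in\cW$. Choose functions
$f^l_1,\dots,f^l_k\in V_\Gamma$ on $I$ such that
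$(i,f^l_1(i),\dots,f^l_k(i))\in R_l$ for all $i\in P_l$.

Suppose the set in the claim is disjoint from some $P\in\cW$. Then $Z$ is included in
\[
Q=\{(i,t_1,\dots,t_k)\in I\times\HF^k:
i\notin P\text{ or }b_\alpha(i)\tl t_j\text{ for some }j\},
\]
which belongs to $V_\Gamma$. So $R_l\subseteq Q$ for some $l$, and the sets
$\val{b_\alpha\tl f^l_j}$, $j\leq k$, cover $P\cap P_l$. One of them belongs to $\cW$.
For each of the countably many pairs $(l,j)$ this happens only for a nonstationary
set of $\alpha$.
\end{proof}

By (C1) the claim is true in $V_\beta$, where we work for the rest of the proof.
List the subsets of $I$ as $Y_\alpha$ and the functions from $I$ to $\HF$ as
$g_\alpha$, for $\alpha<\omega_1$, and list $\cB$ as in \S\ref{S.setup}. There is a
club $C$ such that each $\delta\in C$ satisfies (S1) and the following: if
$\xi<\delta$, $\delta\in S^\xi$, $\alpha<\delta$, $Y_\alpha$ is positive and
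$F\subseteq\delta$ is finite, then
$Y_\alpha\setminus\bigcup_{\eta\in F}\val{b^\xi_\delta\tl g_\eta}$ is positive.

We construct a continuous increasing chain of countable families $\cA_\delta$ of
positive sets, each closed under finite intersections, starting with
$\cA_0=\{X\}$. There are two moves at stage $\delta$. First, if $\delta\in C$,
$\cA_\delta\subseteq\{Y_\alpha:\alpha<\delta\}$, and $\delta\in S^\xi$ for some
$\xi<\delta$, add the sets
\[
I\setminus\val{b^\xi_\delta\tl g_\eta},\qquad\eta<\delta,
\]
and close under finite intersections. All the resulting sets are positive by the
choice of $C$. Second, add $Y_\delta$ or its complement and close again. Since the
sets that are not positive form an ideal, one of the two choices preserves
positivity.

The union $\cW'$ of the chain is an ultrafilter consisting of positive sets, so it
includes $\cW$. We have $\cA_\delta\subseteq\{Y_\alpha:\alpha<\delta\}$ for club many
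$\delta$. Hence for all $\xi$ and $\eta$ the set of $\delta\in S^\xi$ with
$\val{b^\xi_\delta\tl g_\eta}\in\cW'$ is nonstationary.
\end{proof}

\subsection{Approximations}
An \emph{approximation} is a triple $(\gamma,\cU,\cB)$ such that $\gamma<\omega_2$,
both $\cU$ and $\cB$ belong to $V_\gamma$, and in that model $\cU$ is an ultrafilter
and $\cB$ is a $\cU$-thin system. The results of \S\ref{S.types} apply to it inside
$V_\gamma$. By a \emph{successor} of this approximation we mean an approximation
$(\gamma+1,\cU',\cB)$ with $\cU'\supseteq\cU$. Proposition~\ref{P.extend}, with
$X=\bbN$, shows that successors exist.

\begin{lemma}\label{L.step}
Let $(\gamma,\cU,\cB)$ be an approximation.
\begin{enumerate}
\item Suppose that in $V_\gamma$ the ultrafilter $\cW$ on $\bbN\times\HF$ projects
to $\cU$, that $\cB$ is $\cW$-thin, and that $\prod_{\cW}A_n$ realizes a type $q$ over
$\prod_{\cU}A_n$. Then there is a successor such that $\prod_{\cU'}A_n$ realizes $q$.
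\item For every $f\in\bbN^{\bbN}\cap V_\gamma$ there is a successor such that $f$ is
constant or injective on a member of $\cU'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model $V_{\gamma+1}$ contains a $V_\gamma$-generic filter for every countable
forcing in $V_\gamma$.

(1) Let $g\colon\bbN\to\HF$ in $V_{\gamma+1}$ be generic for finite partial functions.
Every member of $\cW$ has infinite projection, so it meets the graph of $g$. By
Proposition~\ref{P.extend}, extend $\cW$ to an ultrafilter $\cW'$ of $V_{\gamma+1}$
that contains this graph and keeps $\cB$ thin. Let $\cU'$ be its projection. Then $\cB$ is
$\cU'$-thin, and $\{n:(n,g(n))\in Z\}\in\cU'$ for all $Z\in\cW$. If the class of
$\bar z(n,y)$ realizes $q$ modulo $\cW$, then the class of $\bar z(n,g(n))$ realizes it
modulo $\cU'$.

(2) If $f$ is not constant on any member of $\cU$, then every member of $\cU$ meets
infinitely many fibers of $f$. A generic selector $X$ for the nonempty fibers is
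therefore positive. Apply Proposition~\ref{P.extend} to $X$.
\end{proof}

\section{The proofs of Theorem~\ref{T1} and Theorem~\ref{T2}}\label{S.proof}

Both theorems follow from the next one, in which $\cK$ is as in either of the two
cases.

\begin{thm}\label{T.main}
In the Cohen model, let $\cU_0$ be an ultrafilter of $V$ and let $N_j$, $j<\omega_2$,
be structures of cardinality at most $\aleph_2$. There is a selective ultrafilter
$\cU\supseteq\cU_0$ such that every ultraproduct $\prod_{\cU}A_n$ of countable
structures is saturated if its theory is in $\cK$, and is isomorphic to no $N_j$ if
its theory is not in $\cK$.
\end{thm}

\begin{proof}
We may assume that the universe of each $N_j$ is a subset of $\omega_2$. We first fix
three auxiliary objects.

By $\diamondsuit$ there are, in $V$, stationary sets $S_\zeta\subseteq\omega_1$ for
$\zeta\in E$ with pairwise countable intersections: take the sets on which distinct
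subsets of $\omega_1$ are guessed. They remain stationary in $V[G]$.

By (C4) there are triples $(\bar A^\zeta,j_\zeta,F_\zeta)$, $\zeta\in E$, with the
following property. For every sequence $\bar A$ of countable structures, every
$j<\omega_2$ and every $F\colon\bbN^{\bbN}\to\omega_2$, the equality
\begin{equation}\label{E.guess}
(\bar A^\zeta,j_\zeta,F_\zeta)=(\bar A,j,F\restriction(\bbN^{\bbN}\cap V_\zeta))
\end{equation}
holds for stationarily many $\zeta\in E$. This is a recoding of $\diamondsuit(E)$.
Indeed, if $\bbN^{\bbN}$ is enumerated in type $\omega_2$, then by (C1) and (C2) its
first $\zeta$ members are exactly those in $V_\zeta$ for all $\zeta\in E$ in a closed
unbounded set.

A \emph{task} is either a function $f\in\bbN^{\bbN}$, or a sequence $(A_n)$ of
countable structures together with a set $p(x)$ of at most $\aleph_1$ formulas with
parameters from $\prod_nA_n$. There are $\aleph_2$ tasks. Assign a task to every
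$\xi\in\omega_2\setminus E$ so that each one is assigned unboundedly often.

We construct approximations $(\gamma_\xi,\cU_\xi,\cB_\xi)$, $\xi<\omega_2$, increasing
in all coordinates and strictly increasing in the first, starting with
$(0,\cU_0,\emptyset)$. If $(A_n)$ belongs to $V_{\gamma_\xi}$, then by \L o\'s's theorem
its ultraproduct at stage $\xi$ is an elementary submodel of its ultraproducts at all
later stages. Membership of a theory in $\cK$ is absolute between the models involved,
since it is arithmetical in the theory.

\smallskip\noindent\emph{Limit stages.}
Let $\zeta$ be a limit ordinal. If the triple
\begin{equation}\label{E.union}
\Bigl(\sup_{\xi<\zeta}\gamma_\xi,\ \bigcup_{\xi<\zeta}\cU_\xi,\
\bigcup_{\xi<\zeta}\cB_\xi\Bigr)
\end{equation}
is an approximation, we take it as the $\zeta$-th one. In any event, with
$\Gamma=\{\gamma_\xi:\xi<\zeta\}$, its second coordinate is an ultrafilter of
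$\mathcal P(\bbN)\cap V_\Gamma$ for which its third coordinate is a thin system.
So if it is not an approximation, we extend it to one by (C2) and
Proposition~\ref{P.extend}.

\smallskip\noindent\emph{The step from $\xi\notin E$ to $\xi+1$.}
Suppose the task assigned to $\xi$ belongs to $V_{\gamma_\xi}$. If it is a function,
use Lemma~\ref{L.step}(2). If it is a pair $((A_n),p)$ such that the theory of
$\prod_{\cU_\xi}A_n$ is in $\cK$ and $p$ is finitely satisfiable there, extend $p$ to
a complete type in $V_{\gamma_\xi}$. Then use Proposition~\ref{P.realize} and
Lemma~\ref{L.step}(1) to find a successor that realizes it. In all other situations
take any successor.

\smallskip\noindent\emph{The step from $\zeta\in E$ to $\zeta+1$.}
Take any successor, unless $\gamma_\zeta=\zeta$ and $\bar A^\zeta=(A_n)$ is a sequence
of countable structures in $V_\zeta$ such that the theory of $\prod_{\cU_\zeta}A_n$ is
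not in $\cK$. In that situation apply Proposition~\ref{P.split} in $V_\zeta$, with
$S=S_\zeta$, to obtain $q$, $\bb$ and $\cW$. Choose representatives
$f\in V_\zeta\cap\prod_nA_n$ for the parameters of $q$, and let $q^*$ be the result of
replacing each $[f]$ by $F_\zeta(f)$.
\begin{enumerate}
\item[(i)] If $q^*$ is a set of formulas over $N_{j_\zeta}$ that is realized in
$N_{j_\zeta}$, take a successor of $(\zeta,\cU_\zeta,\cB_\zeta\cup\{\bb\})$.
\item[(ii)] Otherwise use $\cW$ and Lemma~\ref{L.step}(1) to find a successor of
$(\zeta,\cU_\zeta,\cB_\zeta)$ that realizes $q$.
\end{enumerate}

Let $\cU=\bigcup_{\xi<\omega_2}\cU_\xi$. By (C2) this is an ultrafilter, and every
member of every $\cB_\xi$ is $\cU$-thin. Every task is eventually considered in a
model that contains it. So $\cU$ is selective, and every $\cU$-ultraproduct of
countable structures whose theory is in $\cK$ is $\aleph_2$-saturated, that is,
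saturated.

Now assume that the theory of $\prod_{\cU}A_n$ is not in $\cK$ and that
$\Phi\colon\prod_{\cU}A_n\to N_j$ is an isomorphism. Let $F(f)=\Phi([f])$ for
$f\in\prod_nA_n$, and $F(f)=0$ for other $f$. By (C3), for all $\zeta\in E$ in a closed
unbounded set we have $\sup_{\xi<\zeta}\gamma_\xi=\zeta$, and both $(A_n)$ and the
sequence of the first $\zeta$ approximations belong to $V_\zeta$. For such $\zeta$ the
triple \eqref{E.union} is an approximation by (C2), and so $\gamma_\zeta=\zeta$. Choose
one of these $\zeta$ that satisfies \eqref{E.guess}.

The type $q$ selected at stage $\zeta$ satisfies $q^*=\Phi(q)$. In case (i), $N_j$
realizes $\Phi(q)$, while $\prod_{\cU}A_n$ omits $q$ by Proposition~\ref{P.split}(2).
In case (ii), $N_j$ omits $\Phi(q)$ while $\prod_{\cU}A_n$ realizes $q$. Either way
$\Phi$ is not an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} and Theorem~\ref{T2}]
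Choose ultrafilters $\cV_i\supseteq\cU_0$ by recursion on $i<\omega_3$. At stage $i$
apply Theorem~\ref{T.main} to a list that contains, up to isomorphism, all saturated
structures of cardinality $\aleph_2$ and all ultraproducts of countable structures
associated with $\cV_{i'}$ for $i'<i$. A list of length $\omega_2$ suffices, since
there are $\fc=\aleph_2$ complete theories and as many sequences of countable
structures. An infinite ultraproduct of countable structures has cardinality
$\aleph_2$, and $2^{\fc}=\aleph_3$. Hence $\fF=\{\cV_i:i<\omega_3\}$ is as required,
for Theorem~\ref{T1} in Case 1 and for Theorem~\ref{T2} in Case 2.
\end{proof}

\section{Applications}\label{S.appl}

\subsection{The maximal class}
The following ZFC result was used in Corollary~\ref{C4}. It adapts the `treetops'
argument of Malliaris and Shelah \cite{MS1}, which is short for types of size
$\aleph_1$.

\begin{prop}\label{P.max}
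Let $A$ be a countable structure whose theory has SOP$_2$. If $\prod_{\cU}A$ is
$\aleph_2$-saturated, then so is every ultraproduct of finite structures associated
with $\cU$.
\end{prop}

\begin{proof}
Let $M$ be the $\cU$-ultrapower of $(H(\aleph_1),\in)$ and let $\phi$ witness SOP$_2$.
For every $h\in\bbN^M$ there is a family $\langle\bar a_s:s\in\bbT_h\rangle\in M$ of
tuples from $\prod_{\cU}A$ in which branches are consistent and incomparable nodes
are inconsistent. We draw two conclusions.

(a) \emph{Every set $Q$ of at most $\aleph_1$ nonstandard integers has a nonstandard
lower bound.} We may assume $Q$ is bounded by a nonstandard $h$. The type
\[
\{\phi(\bar z,\bar a_{0^k}):1\leq k\in\bbN\}\cup
\{\lnot\phi(\bar z,\bar a_{0^l}):l\in Q\}
\]
is finitely satisfiable, as the nodes $0^k{}^\frown1$ show. If $\bar z$ realizes it, then
by overspill $\phi(\bar z,\bar a_{0^k})$ holds for all positive $k$ up to a nonstandard
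integer. That integer lies below $Q$.

(b) \emph{Every chain of size at most $\aleph_1$ in $\bbT_h$ has an upper bound.} Let
$\bar z$ realize the formulas along the chain, and take the longest node whose formula
$\bar z$ satisfies.

It suffices to find a common point of nonempty sets $Z_\alpha\in M$,
$\alpha<\omega_1$, that are included in an $M$-finite set $Z$ and form a family
closed under finite intersections. In $M$ let $P$ be the finite tree of nonempty strictly
decreasing sequences of nonempty subsets of $Z$. We construct a chain
$\sigma_\alpha\in P$, $\alpha<\omega_1$, such that the last term of $\sigma_\alpha$
meets every $Z_\beta$. Let $\sigma_0=\langle Z\rangle$. To obtain $\sigma_{\alpha+1}$,
intersect the last term of $\sigma_\alpha$ with $Z_\alpha$ and append the result if it
is smaller.

At a limit $\delta=\sup_k\delta_k$, countable saturation extends
$\langle\sigma_{\delta_k}:k\in\bbN\rangle$ to a nondecreasing sequence
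$\langle\tau_k\rangle\in M$ in $P$ of nonstandard length. For every $\beta$ there is, by
overspill, a nonstandard $l_\beta$ such that the last term of $\tau_{l_\beta}$ meets
$Z_\beta$. Take a nonstandard $l$ below all $l_\beta$ by (a), and let
$\sigma_\delta=\tau_l$.

Identify $P$ with a subtree of some $\bbT_h$. By (b) the chain has an upper bound in
$\bbT_h$, and the longest initial segment of this bound that lies in $P$ is again an upper
bound. Its last term is nonempty and is included in every $Z_\alpha$.
\end{proof}

\subsection{Fields and groups}
Let $p_n$ be the $n$-th prime. Ultraproducts of the fields $\mathbb F_{p_n}$ and of the
alternating groups are unstable, so when CH fails each kind has $2^{\fc}$
isomorphism types by \cite{FS}. The two kinds nevertheless depend on the ultrafilter
in different ways.

\begin{prop}
In the Cohen model there are $2^{\fc}$ selective ultrafilters $\cU$ such that the
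fields $\prod_{\cU}\mathbb F_{p_n}$ are all isomorphic, as are the groups
$\prod_{\cU}\PSL_2(\mathbb F_{p_n})$, while the groups $\prod_{\cU}\Alt(n)$ are
pairwise nonisomorphic.
\end{prop}

\begin{proof}
Take the family from Theorem~\ref{T2}, with all members extending one ultrafilter of
$V$. The fields are then elementarily equivalent. Pseudofinite fields have simple
theories (see \cite{Wa}), so these fields are saturated and isomorphic. The groups
$\prod_{\cU}\PSL_2(\mathbb F_{p_n})$ are interpreted in them by the same formulas.

Let $g\in\Alt(n)$ be a product of disjoint cycles of distinct odd prime lengths
$r_1,\dots,r_k$ that leaves two points fixed. The centralizers of
$g,g^{r_1},g^{r_1r_2},\dots,g^{r_1\cdots r_k}$ increase strictly, as one sees from the
$3$-cycles through these two points. Thus inclusion of centralizers has arbitrarily
long chains in $\prod_{\cU}\Alt(n)$. This group has the strict order property, and its
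theory is not simple.
\end{proof}

The two families behave differently. The theory of an infinite-dimensional vector
space with a nondegenerate alternating form over an algebraically closed field is
NSOP$_1$ and not simple (see \cite{CR}). A countable model of it has one ultrapower,
up to isomorphism, along the family of Theorem~\ref{T1}, and $2^{\fc}$ along the
family of Theorem~\ref{T2}. The random graph has one along each family, and
$(\bbN,<)$ has $2^{\fc}$ along each.

\subsection{Concluding remarks}\label{S.remarks}
We have not proved that NSOP$_2$ theories are nonmaximal in Keisler's order. That order
concerns types of size $\lambda$ in regular ultrapowers over $\lambda$, whereas our
types are larger than the index set. This difference is used in
Claim~\ref{C.positive}, where a new function is controlled by countably many old ones
and a countable union of nonstationary sets is nonstationary. We know of no substitute
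for Lemma~\ref{L.FN} on an index set as large as the types.

The argument also uses that every intermediate ultrapower has cardinality $\aleph_1$.
It would be interesting to know whether $\fc$ can be arbitrarily large while some
ultrafilter makes all NSOP$_2$ ultraproducts of countable structures saturated and
leaves none with SOP$_2$ even $\aleph_2$-saturated.

\end{document}
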